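\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Proof}{\texttt{Proof}. }
\newcommand{\Remark}{\texttt{Remark}. }
\newcommand{\Remarks}{\texttt{Remarks}. }
\newcommand{\End}{~\hfill$\Box$\medskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
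\newcommand{\da}{\downarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\uV}{\overline V}
\newcommand{\lV}{\underline V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}\bf
THE SQUARE-ROOT LAW FOR PRICING WITH COHERENT RISK\\
UNDER SMALL TRANSACTION COSTS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the first-order term of No Good Deals prices under small
proportional transaction costs. The risk measure is any law invariant
coherent one that is finite on some $L^q$, $q<\infty$. The underlying
market is a complete Brownian market with any number of assets and
path-dependent volatility, subject to a condition on the risk premium.
The delta of the claim is a semimartingale with finite moments. If $\la$
is the cost coefficient and $V_0$ is the replication price, then the
endpoints of the fair price interval are
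$V_0\pm C\sqrt\la+o(\sqrt\la)$. The constant $C$ is the value of a convex
control problem in the frictionless market enlarged by one Brownian
motion. We give its dual form and construct hedges that attain it up to
an arbitrarily small error.

For Tail V@R, we show that the optimal no-trade band has to respond to the
accumulated hedging error. For claims such as the log contract, the price
and the band are expressed through one ordinary differential equation.

\bigskip
\textbf{Key words and phrases:}
Coherent risk measures, consistent price systems, hedging, No Good Deals,
stable convergence, Tail V@R, transaction costs, Weighted V@R.
\end{abstract}

\section{Introduction}

\textbf{1. Overview.}
In the Black--Scholes model with an arbitrarily small proportional spread,
the cheapest way to superreplicate a call is to buy the
stock~\cite{SSC95}, \cite{LS97}. The seller therefore has to keep some
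risk. A natural price is the least capital that makes the hedged position
acceptable for a coherent risk measure~\cite{ADEH99}, such as Tail V@R.
This is the upper \textit{No Good Deals} (\textit{NGD}) price.
Cherny~\cite[Th.~3.17]{C06} proved that NGD prices converge to their
frictionless values as the cost coefficient $\la$ tends to zero. The proof
is by compactness, and it leaves two questions open:
\begin{itemize}
\item How much should be charged for the costs?
\item How should the claim be hedged?
\end{itemize}
Prices and hedges of this kind have since been computed numerically; see,
for example, \cite{BCIR} and~\cite{BGTW19}.

For smooth preferences both questions are well understood. Whalley and
Wilmott \cite{WW97} found formally that the price correction has order
$\la^{2/3}$ and that one should keep the position in a band around the
frictionless hedge. Proofs and extensions are given in~\cite{B14},
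\cite{ST13}, \cite{PST15}, \cite{BMS16}, and~\cite{CRT17}; see also the
formal results of~\cite{KM15}. Barles and Soner~\cite{BS98} obtained a
correction of order one by letting the risk aversion grow as $\la^{-2}$.

The $\la^{2/3}$ expansions use the fact that a small hedging error is
penalized through its variance. A coherent risk measure is positively
homogeneous and has a kink at a perfectly hedged position. The error then
matters to first order, and so does its whole distribution. Staying within
distance $\eps$ of the delta produces an error of order $\eps$ and costs
of order $\la/\eps$, which suggests the rate $\sqrt\la$.
Fukasawa~\cite{F14} found the sharp tradeoff between the variance and the
expected cost for a class of discrete rebalancing schemes. Central limit
theorems for the errors of particular hedges go back to
Rootz\'en~\cite{R80}; Cai and Fukasawa~\cite{CF16} proved one for a
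continuous version of Leland's strategy~\cite{L85}. These results do not
determine the minimal coherent risk over all strategies. To our knowledge,
its first-order term was not known even for Tail V@R and a call in the
Black--Scholes model.

\bigskip
\textbf{2. Goal of the paper.}
We answer both questions for replicable claims and law invariant coherent
risk measures. Theorem~\ref{MAIN} states that the upper price
$\uV_\la(F)$ of a claim $F$ with replication price $V_0$ satisfies
$$
\lim_{\la\da0}\frac{\uV_\la(F)-V_0}{\sqrt\la}
=\inf_{H,\,s>0}\rho\Bigl(\int_0^T H\,dS-\int_0^T s\,dB
-\int_0^T\frac{\ka_t}{s_t}\,dt\Bigr).
$$
Here $B$ is a Brownian motion independent of the market, and the controls
$H,s$ may depend on it. The process $\ka$ is determined by the volatility
and the gamma of the claim. For one asset, it equals
$\si^3S^4\Gamma^2/(2\sqrt3)$. In words,
\begin{center}\bfseries\itshape
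on the scale $\sqrt\la$, transaction costs act as one extra source of
noise, whose volatility can be held at $s$ for the price $\ka/s$ per unit
time.
\end{center}
The same limit is the maximum of an explicit functional over the
determining set of~$\rho$. No Markov property is assumed.

For Tail V@R, the optimal $s$ depends on $B$. Bands of the
Whalley--Wilmott type, which ignore the accumulated hedging error, are thus
strictly suboptimal in the limit problem (Proposition~\ref{TV1}). When
$\ka$ is deterministic, we solve the problem for the Wang transform in
closed form and for Tail V@R up to one ordinary differential equation.

Several ingredients are adapted from earlier work. The constant $\ka$ is a
version of the ergodic constant of~\cite{ST13}, \cite{PST15},
and~\cite{CRT17}. We treat it by convex duality, which requires no
regularity of a free boundary. Rapidly oscillating shadow prices appear
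in~\cite{K95} and~\cite{KM15}. The new points are the limit problem and
the matching lower bound. For the latter, the pricing measures have to lie
exactly in the determining set, a property that convergence in law does
not provide.

The theorem has limits. It does not cover digital payoffs or one
borderline value of a constant risk premium. A nonconstant premium is
allowed only for Weighted V@R. For claims that cannot be replicated, we
prove only upper bounds on the rate (Proposition~\ref{IM1}).

\bigskip
\textbf{3. Structure of the paper.}
Section~\ref{M} describes the model, the constant $\ka$, and the limit
problem. Section~\ref{P} contains the main theorem. Hedges are constructed
in Subsection~\ref{HE} and pricing measures in Subsection~\ref{PM}.
Section~\ref{A} treats particular risk measures and incomplete markets.

\section{The Model and Its Limit}
\label{M}

\subsection{Basic Definitions}
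\label{BD}

Let $W^\PP$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$, let
$(\F_t)_{t\in[0,T]}$ be its augmented filtration, and let $\F=\F_T$. The
discounted prices are positive and satisfy
$$
dS^i_t=S^i_t\si^i_t\,dW_t,\qquad W_t=W^\PP_t+\int_0^t\mu_u\,du.
$$
Here $\si^i$ is the $i$-th row of a matrix $\si$, and the processes $\si$,
$\si^{-1}$, $\mu$ are bounded and predictable. The unique martingale
measure $\QQ_0$ has the density $Z^0=\mathcal E(-\int\mu\,dW^\PP)_T$, where
$\mathcal E$ is the stochastic exponential. Under $\QQ_0$, the process $W$
is a Brownian motion with the predictable representation property.

We write $\EE$ for $\EE_\PP$, $\EE_0$ for $\EE_{\QQ_0}$, and
$\|\cdot\|_r$ for the norm of $L^r(\QQ_0)$. The variables $Z^0$, $1/Z^0$,
$\sup_tS^i_t$, and $\sup_t1/S^i_t$ have all moments. In particular, the
phrase ``has all moments'' means the same under $\PP$ and $\QQ_0$.
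Multiplication by $S$ or $S^{-1}$ is componentwise (row by row for
matrices). For matrices, $\lb\ga,\be\rb=\mathrm{tr}\,\ga^\top\be$. The
letter $K$ denotes constants that may change from line to line.

Fix $c^1,\dots,c^d>0$ and set $|x|_c=\sum_ic^i|x^i|$,
$\Pi=\prod_i[-c^i,c^i]$. The $i$-th asset is bought at $(1+\la c^i)S^i$
and sold at $(1-\la c^i)S^i$. A \textit{strategy} is a left-continuous
adapted position $\varphi$ that changes at finitely many stopping times,
with $\varphi_0=\varphi_{T+}=0$. The set $A_\la$ consists of the P\&Ls
$$
\int_0^T\varphi\,dS-\la\sum_{t\le T}|S_t(\varphi_{t+}-\varphi_t)|_c.
$$
(A spread $[(1-\la)S,S]$, as in~\cite{C06}, corresponds to $c^i=1$ and the
coefficient $\la/(2-\la)$.)

Let $\rho(X)=\sup_{Z\in\DDD}\EE(-ZX)$ be a law invariant coherent risk
measure. An expectation of the form $\infty-\infty$ is counted as an
infinite loss. We assume that the determining set $\DDD$ is a convex
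closed set of probability densities that is bounded in $L^{q'}(\PP)$ for
some $q'>1$. Examples are Tail V@R, the Wang transform~\cite{W00}, and the
bound $\EE Z^2\le\mathrm{const}$ of~\cite{CS00}. By H\"older's inequality,
we can fix $r\ge2$ such that
\begin{equation}
\label{lip}
|\rho(X)-\rho(X')|\le K\|X-X'\|_r.
\end{equation}

For a density $Z$, let $Z^\da$ be its decreasing rearrangement and put
$$
\Psi_Z(u)=\int_0^uZ^\da(v)\,dv=\inf_{z\in\R}\{zu+\EE(Z-z)^+\},
\qquad u\in[0,1].
$$
The function $\Psi_Z$ is concave in $u$ and convex in $Z$, and
$\Psi_{\EE(Z|\mathcal G)}\le\Psi_Z$. It is standard
(see~\cite[Sect.~4.5]{FS04}) that $Z\in\DDD$ if and only if
$\int_0^1Z^\da(-X)^\da\,du\le\rho(X)$ for all bounded $X$. Hence, for a
density $Z$ and $\eps\in[0,1]$,
\begin{equation}
\label{cx}
Z',Z''\in\DDD,\quad\Psi_Z\le(1-\eps)\Psi_{Z'}+\eps\Psi_{Z''}
\quad\Longrightarrow\quad Z\in\DDD.
\end{equation}
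By law invariance, $\rho$ and $\DDD$ are defined on every atomless space,
and we keep the same letters there. By~\eqref{lip} and quantile coupling,
$\rho(X_n)\to\rho(X)$ if $X_n\to X$ in $\PP$-law with all moments bounded.

The \textit{upper and lower NGD prices} of a claim $F$ are
$$
\uV_\la(F)=\inf_{X\in A_\la}\rho(X-F),\qquad\lV_\la(F)=-\uV_\la(-F).
$$
They are the endpoints of the fair price
interval~\cite[Cor.~3.6, Prop.~3.19]{C06}. Call a measure $\QQ\ll\PP$
\textit{$\la$-consistent} if some $\QQ$-martingale stays between the bid
and the ask prices. Such measures form a convex set containing $\QQ_0$. By
\cite[Lem.~3.16]{C06}, a $\la$-consistent $\QQ\in\DDD$ satisfies
$\EE_\QQ X\le0$ for all $X\in A_\la$, so that
\begin{equation}
\label{weak}
\uV_\la(F)\ge\EE_\QQ F.
\end{equation}

\begin{Definition}\rm
A process $\Delta$ is \textit{regular} if
$\Delta_t=D_t+\int_0^tS_u^{-1}\ga_u\,dW_u$, where $D$ is an adapted
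c\`adl\`ag process, $\ga$ is a predictable matrix process, and both the
total variation of $D$ and $\int_0^T|\ga_t|^2dt$ have all moments. A claim
is \textit{regular} if $F=V_0+\int_0^T\Delta\,dS$ with a constant $V_0$ and
a regular~$\Delta$.
\end{Definition}

\begin{Example}\rm
Let $\si$ be constant and $F=f(S_T,\int_0^TS_u\,du)$, where $f$ is
Lipschitz. The Clark--Ocone formula gives
$S^i_t\Delta^i_t=M^i_t-N^i_t\int_0^tS^i_u\,du$, where $M^i,N^i$ are
$\QQ_0$-martingales with all moments. By It\^o's formula, $F$ is regular.
This covers calls, puts, baskets, spreads, and Asian options. If $d=1$ and
$F=f(S_T)$, then $\ga_t=\si S_t^2\Gamma_t$, where $\Gamma$ is the usual
gamma.\End
\end{Example}

Let $\Phi$ be the standard normal distribution function. A lognormal
density $Z$ whose logarithm has standard deviation $a$ satisfies
$\Psi_Z(u)=\Phi_a(u):=\Phi(\Phi^{-1}(u)+a)$. Let $a^*$ be the supremum of
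those $a\ge0$ for which such a density belongs to $\DDD$, and let
$a_0=\sqrt T\,\mathrm{ess\,sup}\,|\mu|$. We assume that \textit{one} of
the following conditions holds:
\begin{itemize}
\item[(a)] $\mu=0$;
\item[(b)] $\mu$ is constant and $0<a_0<a^*$;
\item[(c)] $a_0<a^*$ and $\rho$ is a Weighted V@R, i.e.
$\DDD=\{Z:\Psi_Z\le\Psi\}$ for a concave function $\Psi$ with
$\Psi(0)=0$, $\Psi(1)=1$.
\end{itemize}
By a time change, $Z^0$ is the value of an exponential Brownian martingale
at a stopping time not exceeding $a_0^2$. Therefore,
$\Psi_{Z^0}\le\Phi_{a_0}$, and $Z^0\in\DDD$ in each case.

\medskip
\Remark
For a constant $\mu$, the frictionless market is free of good deals
exactly when $Z^0\in\DDD$, i.e. when $a_0\le a^*$. Conditions (a) and (b)
thus leave out only the case $a_0=a^*>0$. For Tail V@R, $a^*=0$.

\subsection{The Cost of Tracking}
\label{CT}

In this subsection, $\si$ is a fixed invertible matrix, $\ga$ is a fixed
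matrix, and $w$ is a $d$-dimensional Brownian motion with its own
filtration.

\begin{Definition}\rm
{\bf(i)} A \textit{primal cycle} of length $h$ is a process
$y=\sum_{l=0}^{m-1}y_lI_{(u_l,u_{l+1}]}$, where $0=u_0<\dots<u_m=h$ are
deterministic and $y_l$ is known at time $u_l$ and has all moments. With
$\xi=\ga w-y$, $y_{-1}=0$, and $y_m=\ga w_h$, its \textit{risk} $s\ge0$
and its \textit{cost} $k$ are given by
$$
s^2=\frac1h\,\EE\int_0^h|\si^\top\xi_t|^2dt,\qquad
k=\frac1h\,\EE\sum_{l=0}^m|y_l-y_{l-1}|_c.
$$
We set $\ka(\si,\ga)=\inf sk$, the infimum being over the cycles with
$s>0$.

{\bf(ii)} A \textit{dual cycle} of length $h$ is a $\Pi$-valued process
$$
p_t=-\int_0^t\si\eta_u\,du+\int_0^t\be_u\,dw_u,\qquad t\in[0,h],
$$
with bounded predictable $\eta,\be$ and with $p_h=0$. We define $e\ge0$
and $\bar\be$ by $e^2=h^{-1}\EE\int_0^h|\eta|^2dt$ and
$\bar\be=h^{-1}\EE\int_0^h\be\,dt$.
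\end{Definition}

In financial terms, $y$ tracks the target $\ga w$ and meets it at the end
of the cycle, while $p$ is the location of a shadow price inside the
spread.

For any $\nu>0$, Brownian scaling turns $(s,k)$ into $(\nu s,k/\nu)$ and
$(e,\bar\be)$ into $(\nu e,\sqrt\nu\,\bar\be)$. In particular,
\begin{equation}
\label{sc}
\inf\bigl(\tfrac12s^2+k\bigr)=\tfrac32\,\ka(\si,\ga)^{2/3}.
\end{equation}
Every dual cycle has $\EE\int_0^h\eta\,dt=0$, because $p_h=0$. A primal
cycle followed by its mirror image $-y(-w)$ has the same $s$, no larger
$k$, and satisfies $\EE\int\xi\,dt=0$.

\begin{Lemma}
\label{CT1}
We have $2\sqrt{\ka(\si,\ga)}=\sup\lb\ga,\bar\be\rb$, the supremum being
over the dual cycles with $e=1$.
\end{Lemma}

\Proof
\textit{Step 1.} Repeat a primal cycle and a dual cycle with $e=1$
periodically, using the same $w$. Then $\xi=\ga w-y$, where $y$ now
accumulates all the trades. At the end $t$ of a primal cycle,
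$\xi_{t+}=0$, and integration by parts in $\lb p,\xi\rb$ gives
$$
\EE\int_0^t\lb\ga,\be\rb\,du
=\EE\int_0^t\lb\eta,\si^\top\xi\rb\,du+\EE\int_{[0,t]}\lb p,dy\rb.
$$
Dividing by $t\to\infty$, we get $\lb\ga,\bar\be\rb\le s+k$. Rescaling the
primal cycle gives $\lb\ga,\bar\be\rb\le2\sqrt{sk}$. This proves the
inequality ``$\ge$''.

If $\ka=0$, equality is attained by a deterministic dual cycle. So we
assume that $\ka>0$. Then $\ga\ne0$, and $s>0$ for every primal cycle.
Put $\bar v=\frac32\ka^{2/3}$.

\textit{Step 2.} Let $g(y)=\EE\sum_{l<m}|y_l-y_{l-1}|_c$ be the cost
without the closing trade. For $h>1$, let
$$
v(h)=\inf_y\Bigl\{\frac12\,\EE\int_0^h|\si^\top\xi_t|^2dt+g(y)\Bigr\}.
$$
If the expression in braces is at most $\bar vh$, then
$\EE|\si^\top\xi_t|^2\le2\bar vh$ for some $t\in(h-1,h]$. Closing the
position at $t$ costs at most $K\sqrt h$ and produces a primal cycle.
By~\eqref{sc}, $v(h)\ge\bar v(h-1)-K\sqrt h$.

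\textit{Step 3.} The functional $g$ is sublinear. The quadratic term is a
continuous function of $\si^\top y$ in the Hilbert space of square
integrable predictable processes. By the Fenchel--Rockafellar
theorem~\cite[Th.~1.12]{B11}, there is $\eta$ in this space such that
$\EE\int_0^h\lb\si\eta,y\rb\,dt\le g(y)$ for all $y$ and
$$
v(h)=\EE\int_0^h\bigl(\lb\si\eta_t,\ga w_t\rb-\tfrac12|\eta_t|^2\bigr)dt.
$$
Testing with $y=\zeta I_{(t,h]}$, where $\zeta$ is bounded and known at
time $t$, shows that
$p_t:=\EE(\int_t^h\si\eta\,du\mid w_u,u\le t)\in\Pi$. We have
$dp=-\si\eta\,dt+\be\,dw$ with a square integrable $\be$, and $p_h=0$.
Integration by parts yields
\begin{equation}
\label{vh}
v(h)=\EE\int_0^h\bigl(\lb\ga,\be_t\rb-\tfrac12|\eta_t|^2\bigr)dt.
\end{equation}

\textit{Step 4.} Multiply $p$ by $1-\de$, truncate $\eta$ and $\be$ at a
high level, and stop the resulting process at the boundary of $\Pi$. By
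Doob's inequality, the probability of stopping tends to zero as the level
grows. We can thus keep the right-hand side of~\eqref{vh} above $v(h)-1$.
Now add a unit time interval at each end, on which $p$ moves linearly from
$0$ and to~$0$. This loses a constant independent of $h$ and gives a dual
cycle. For any $\eps\in(0,1)$ and large $h$, Step~2 shows that this cycle
satisfies
$$
\lb\ga,\bar\be\rb\ge(1-\eps)\bar v+\tfrac12e^2
\ge2(1-\eps)^{3/4}\sqrt{\ka e}.
$$
The last step is the inequality of means. Here $e>0$, since otherwise $p$
would be a martingale with $p_h=0$, and $\bar\be$ would vanish. It remains
to rescale to $e=1$.\End

\begin{Lemma}
\label{CT2}
{\bf(i)} The function $\sqrt{\ka(\si,\cdot)}$ is a norm. As long as
$\si,\si'$ and their inverses are bounded,
$$
\bigl|\sqrt{\ka(\si,\ga)}-\sqrt{\ka(\si',\ga')}\bigr|
\le K\bigl(|\ga-\ga'|+|\si-\si'|\,|\ga|\bigr).
$$

{\bf(ii)} If the rows of $\si$ are orthogonal, in particular if $d=1$,
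then
$$
\ka(\si,\ga)^{2/3}
=\sum_i\Bigl(\frac{c^i|\si^i|\,|\ga^i|^2}{2\sqrt3}\Bigr)^{2/3}.
$$
\end{Lemma}

\Proof
For a primal cycle, let $s_i^2$ be the mean square of $\xi^i$ and let
$k_i$ be the mean trading volume of $y^i$ per unit time. We claim that
\begin{equation}
\label{one}
s_ik_i\ge|\ga^i|^2/(2\sqrt3).
\end{equation}
We can assume that $|\ga^i|=1$ and, by scaling, that $s_i^2=1/3$. Let $f$
be even with $f''(x)=\frac32(1-x^2)^+$, so that $|f'|\le1$. It\^o's
formula for $f(\xi^i)$ over the cycle gives
$0\ge\frac34(1-s_i^2)-k_i$. Thus, $k_i\ge1/2$, which is~\eqref{one}.

(i) The function is even, sublinear by Lemma~\ref{CT1}, and positive for
$\ga\ne0$ by~\eqref{one}. The cycle $y=0$ gives $\ka\le K|\ga|^2$. By the
definition, $\ka(\si',\ga)\le|\si^{-1}\si'|\,\ka(\si,\ga)$ with the
operator norm. The estimate follows.

(ii) Here $\frac12s^2+k=\sum_i(\frac12|\si^i|^2s_i^2+c^ik_i)$,
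so~\eqref{sc} and~\eqref{one} give ``$\ge$''. Conversely, reflect $\xi^i$
at $\pm\eps_i$. In the long run, $s_i^2=\eps_i^2/3$ and
$k_i=|\ga^i|^2/(2\eps_i)$. We run this for a long time, sample $y$ on a
fine grid, and optimize in each $\eps_i$.\End

\subsection{The Limit Market}
\label{LM}

Fix a regular claim $F$ and set $\ka_t=\ka(\si_t,\ga_t)$. Replace $\Omega$
by $\Omega\times C[0,T]$, and multiply $\PP$ and $\QQ_0$ by the Wiener
measure. Let $B$ be the new coordinate process, and enlarge the filtration
by~$B$. The symbols $\F$ and $\F_t$ keep their old meaning.

A process is \textit{elementary} if there is a deterministic grid
$0=t_0<\dots<t_m=T$ with the following property. On $(t_j,t_{j+1}]$, the
process equals a variable with finitely many values, whose level sets lie
in the algebra generated by $\F_{t_j}$ and the events $\{B_{t_i}\le x\}$,
$1\le i\le j$, $x\in\R$. Every predictable process is a limit in measure
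of elementary ones. For elementary processes $H$ (with values in $\R^d$)
and $s>0$, put
$$
Y(H,s)=\int_0^TH\,dS-\int_0^Ts\,dB-\int_0^T\frac{\ka_t}{s_t}\,dt.
$$
Let $\LLL$ be the set of nonnegative $\QQ_0$-martingales
$L_t=1+\int_0^t\ell\,dB$ with $\ell\ge0$ and $Z^0L_T\in\DDD$. For
$L\in\LLL$, put
$$
J(L)=2\,\EE_0\int_0^T\sqrt{\ka_tL_t\ell_t}\,dt.
$$

\begin{Proposition}
\label{LM1}
We have
\begin{equation}
\label{CF}
C(F):=\inf_{H,s}\rho(Y(H,s))=\max_{L\in\LLL}J(L)\in[0,\infty).
\end{equation}
\end{Proposition}

\Proof
For $Z\in\DDD$, the $\QQ_0$-martingale $L$ with $L_T=Z/Z^0$ has a moment
of order greater than one. Write $L=1+\int\ell'\,dW+\int\ell\,dB$. Then
\begin{equation}
\label{pair}
\EE(-ZY(H,s))=\EE_0\int_0^T\Bigl(\ell s+\frac{\ka L}s
-\lb SH,\si\ell'\rb\Bigr)dt.
\end{equation}
For $L\in\LLL$, this is at least $J(L)$. Since $1\in\LLL$, we get
$0\le\sup J\le C(F)<\infty$.

The left-hand side of~\eqref{pair} is convex in $(H,s)$. It is affine and
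weakly continuous in $Z$, and $\DDD$ is weakly compact in $L^{q'}$. By the
minimax theorem~\cite{F53}, there is $Z\in\DDD$ for which the infimum
of~\eqref{pair} over $(H,s)$ equals $C(F)$. This infimum is finite, so
$\ell'=0$. By dominated convergence, it does not change if we allow all
predictable $s$ that are bounded and bounded away from zero. Hence,
$\ell\ge0$, i.e. $L\in\LLL$. Taking for $s$ the truncations of
$\sqrt{\ka L/\ell}$, we get $C(F)=J(L)$.\End

\section{Good Deals Pricing with Small Costs}
\label{P}

\subsection{The Square-Root Law}

\begin{Theorem}[Square-root law]
\label{MAIN}
Let $\rho$ be a law invariant coherent risk measure whose determining set
is bounded in $L^{q'}$ for some $q'>1$. Let one of the conditions
{\rm(a)--(c)} hold. Then, for every regular claim $F$,
$$
\lim_{\la\da0}\frac{\uV_\la(F)-V_0}{\sqrt\la}
=\lim_{\la\da0}\frac{V_0-\lV_\la(F)}{\sqrt\la}=C(F),
$$
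where $C(F)$ is given by~\eqref{CF}.
\end{Theorem}

As $\ka(\si,-\ga)=\ka(\si,\ga)$, it is enough to treat the upper price.
The two inequalities are proved in Subsections~\ref{HE} and~\ref{PM}.

Both parts use the same approximation of the coefficients. Put
$\tn\ga=\|(\int_0^T|\ga|^2dt)^{1/2}\|_{4r}$. Choose elementary processes
$\si^n,\ga^n$ not depending on $B$ such that $\si^n$ and $(\si^n)^{-1}$
are uniformly bounded, $\si^n\to\si$ in measure, and
$\tn{\ga^n-\ga}\to0$. Let $\ka^n=\ka(\si^n,\ga^n)$. By Lemma~\ref{CT2},
\begin{equation}
\label{kn}
\tn{\sqrt{\ka^n}-\sqrt\ka}\to0.
\end{equation}

\subsection{Averaging}

We now imitate $B$ on the original space. A \textit{scheme} is an
elementary process $\pi$ with values in a finite set of labels. Each label
carries a length $h>0$ and an $\R^d$-valued predictable process
$(x_u)_{u\le h}$. This process is a functional of $w$, its moments are
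bounded in $u$, and
$$
\EE\int_0^hx_u\,du=0,\qquad\EE\int_0^h|x_u|^2du=h.
$$

Given $\la$, we define $x^\la$ and $B^\la=\int x^\la dW$ by induction over
the grid of~$\pi$. For an elementary process $G$ on this grid, $G^\la$
denotes $G$ with $B^\la$ substituted for $B$. At time $t_j$, the label
$\pi^\la$ for $(t_j,t_{j+1}]$ is known. We fill this interval with as many
consecutive \textit{blocks} of length $\la h$ as possible. On the block
$(\tau,\tau+\la h]$, we set
$$
x^\la_{\tau+\la u}=x_u(w^\tau),\qquad
w^\tau_u=\la^{-1/2}(W_{\tau+\la u}-W_\tau).
$$
On the remainder of the interval, $x^\la=0$.

Suppose that each label carries one more process $(f_u)_{u\le h}$, a
functional of $w$ with bounded moments that need not be adapted. We build
$f^\la$ in the same way as $x^\la$. By $\bar f^\la_t$ we denote the mean
$h^{-1}\EE\int_0^hf\,du$ for the label $\pi^\la_t$.

\begin{Lemma}
\label{AV1}
{\bf(i)} Let $\psi$ be a measurable process on $\Omega$ such that
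$\int_0^T\psi^2dt$ has all moments. Then, as $\la\da0$, all moments of
$\sup_t|\int_0^t\psi(f^\la-\bar f^\la)\,du|$ tend to zero.

{\bf(ii)} Under both $\QQ_0$ and $\PP$, the process $B^\la$ converges to
$B$ stably in $C[0,T]$. That is, $(U,B^\la)\to(U,B)$ in law for every
random element $U$ on $\Omega$ with values in a Polish space.
\end{Lemma}

\Proof
(i) For a fixed $j$ and a fixed label, the blocks are independent and
identically distributed under $\QQ_0$. As there are finitely many labels,
the law of large numbers gives convergence in probability for $\psi=1$.
This extends to step functions of time with random values. The moments of
$\int_0^T|f^\la|^2dt$ are bounded in $\la$. So the general case follows by
approximating $\psi$ in $L^2[0,T]$ and applying the Cauchy--Schwarz
inequality, which also bounds all the moments.

(ii) By (i), $[B^\la]_t\to t$ and $[B^\la,W]_t\to0$ in probability. Since
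$W$ has the representation property, these two conditions imply stable
convergence to an independent Brownian motion under
$\QQ_0$~\cite[Th.~IX.7.3]{JS03}. Stable convergence is preserved by an
equivalent change of measure.\End

The values of an elementary process are almost surely locally constant
functions of the path of $B$. Hence, (ii) implies the joint stable
convergence of integrals such as $\int G^\la dB^\la$, $\int G^\la dS$, and
$\int\psi G^\la dt$ to the same integrals with $G$ and~$B$.

\subsection{Hedging}
\label{HE}

We first need a crude estimate.

\begin{Lemma}
\label{HE1}
Let $\Delta=D+M$ be regular, where $M=\int S^{-1}\ga\,dW$, and let
$h\in(0,1]$. There is a strategy $\varphi$ whose hedging error
$N=\int_0^T(\varphi-\Delta)\,dS$ and total cost $R$ satisfy
$$
\|N\|_r\le K\sqrt h\,\tn\ga+\la,\qquad
\|R\|_r\le K\la h^{-1/2}\tn\ga+K_D\la.
$$
Here $K$ does not depend on $\Delta,h,\la$, and $K_D$ does not depend on
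$h,\la$.
\end{Lemma}

\Proof
Sample $D$ on a fine grid. The cost is at most $K_D\la$ in $L^r$, and the
error tends to zero with the mesh by dominated convergence.

Sample $M$ at the times $t_l=lT/m$, where $m=\lceil1/h\rceil$. For
$u\le T/m$, put $\Sigma_u=\sum_{l<m}|M_{t_l+u}-M_{t_l}|^2$. By the
Burkholder--Davis--Gundy inequalities,
$\|\Sigma_u\|_r\le K\|M_T\|_{2r}^2\le K\tn\ga^2$. The quadratic variation
of the error is at most $K\sup_t|S_t|^2\int_0^{T/m}\Sigma_u\,du$. The cost
is at most $K\la\sup_t|S_t|(m\Sigma_{T/m})^{1/2}$. It remains to apply
H\"older's inequality and add the two strategies.\End

\begin{Proposition}
\label{HE2}
For all elementary $H$ and $s>0$,
$$
\limsup_{\la\da0}\la^{-1/2}(\uV_\la(F)-V_0)\le\rho(Y(H,s)).
$$
\end{Proposition}

\Proof
Fix $n$. Put $M^n=\int S^{-1}\ga^ndW$ and $F^n=\int_0^TM^ndS$. Take the
values of $(\si^n,\ga^n,H,s)$ as labels. For each label, choose a primal
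cycle for $(\si^n,\ga^n)$ that has the risk $s$, a cost
$k\le(\ka^n+1/n)/s$, and $\EE\int\xi\,dt=0$. The processes
$x=(\si^n)^\top\xi/s$ define a scheme. On the block starting at $\tau$, we
hold
\begin{equation}
\label{hedge}
\varphi_{\tau+\la u}=M^n_\tau+\sqrt\la\,S_\tau^{-1}y_u(w^\tau)
+\sqrt\la\,H^\la_{\tau+\la u}.
\end{equation}
On a remainder interval starting at $\tau$, we use the same formula with
$y=0$.

Below, $O$ and $o$ refer to all moments as $\la\da0$ with $n$ fixed,
uniformly in the block and in time. On a block,
$S_t/S_\tau=1+O(\sqrt\la)$, and therefore,
$$
S_t\bigl(\varphi_t-M^n_t-\sqrt\la H^\la_t\bigr)
=-\sqrt\la\,\xi^\la_t+O(\la).
$$
On the remainder intervals, whose total length is $O(\la)$, the left-hand
side is $O(\sqrt\la)$. Consequently,
$$
\la^{-1/2}\Bigl(\int_0^T\varphi\,dS-F^n\Bigr)
=\int_0^TH^\la dS-\int_0^Ts^\la dB^\la-N^\la+o(1),
$$
where $N^\la=\int_0^Ts^\la((\si^n)^{-1}\si-I)^\top x^\la\,dW$. By
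Lemma~\ref{AV1}~(i),
$$
\limsup_{\la\da0}\|N^\la\|_r\le\de_n
:=K\Bigl\|\Bigl(\int_0^T|(\si^n)^{-1}\si-I|^2dt\Bigr)^{1/2}\Bigr\|_r,
$$
and $\de_n\to0$.

We turn to the costs, splitting the trade between two blocks into a
closing and an opening one. The money value of a trade in a block is
$\sqrt\la\,(y_l-y_{l-1})+O(\la)$, and there are $O(1/\la)$ such trades.
There are boundedly many other trades, with a total cost $O(\la)$. Apply
Lemma~\ref{AV1}~(i) to the process $f$ that is constant in time and equal
to $h^{-1}\sum_l|y_l-y_{l-1}|_c$. It shows that the total cost is at most
$$
\sqrt\la\,\Bigl(\int_0^T\frac{\ka^n+1/n}{s^\la}\,dt+o(1)\Bigr).
$$

Let $X^\la\in A_\la$ be the P\&L of $\varphi$. Using
Lemma~\ref{AV1}~(ii), the properties of $\rho$, and~\eqref{kn}, we obtain
$$
\limsup_{\la\da0}\la^{-1/2}\rho(X^\la-F^n)\le\rho(Y(H,s))+\de_n',
\qquad\de_n'\to0.
$$
Finally, we hedge $F-V_0-F^n=\int_0^T(\Delta-M^n)\,dS$ by
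Lemma~\ref{HE1} with $h=\la$. Costs and risks are subadditive, so this
adds at most $K\tn{\ga-\ga^n}$ to the bound. Let $n\to\infty$.\End

\subsection{Pricing Measures}
\label{PM}

Call $L\in\LLL$ \textit{tame} if it is bounded and bounded away from zero.
In case~(b), we require in addition that, for some $t_*\in(0,T)$, $L$
equals $1$ on $[0,t_*]$ and also outside the event
$\Omega_*=\{|W^\PP_{t_*}|\le1\}$.

\begin{Lemma}
\label{PM1}
The supremum of $J$ over the tame $L$ equals $C(F)$.
\end{Lemma}

\Proof
Given a $\si$-field containing $\F$, conditional expectations under $\PP$
and $\QQ_0$ coincide. By~\eqref{cx}, replacing $L_T$ by such a conditional
expectation keeps $Z^0L_T$ in $\DDD$.

The process $B$ is a Brownian motion in the filtration
$\mathcal G_t=\F\vee\si(B_u,u\le t)$. Hence, $L\in\LLL$ is a nonnegative
local $(\mathcal G_t)$-martingale with a constant mean, and so it is a
$(\mathcal G_t)$-martingale. In particular, $\EE_0(L_T\mid\F)=1$, and
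stopping preserves $\LLL$. Stop $L$ when it leaves $(1/m,m)$. As
$m\to\infty$, the values of $J$ increase to $J(L)$. So we can assume that
$L$ is bounded and bounded away from zero.

In case (b), let $L'_T$ be the conditional expectation of $L_T$ given $\F$
and the variables $I_{\Omega_*}(B_t-B_{t_*})$, $t\ge t_*$. Then
$L'_T=1+\int_0^T\ell'dB$, where $\ell'$ is
$I_{\Omega_*}I_{(t_*,T]}\,\ell$ averaged over the path of $B$ on $[0,t_*]$
with the later increments fixed. (This is immediate for elementary $\ell$
and extends by the It\^o isometry.) Thus, $L'$ is tame. As $t_*\da0$, we
have $L'_T\to L_T$ in $L^2(\QQ_0)$, and hence $\ell'\to\ell$ in $L^2$.
Therefore,
$$
|J(L)-J(L')|^2\le4\,\EE_0\int_0^T\ka\,dt\cdot
\EE_0\int_0^T|L\ell-L'\ell'|\,dt\to0.
$$
\End

Fix a tame $L$ with $J(L)>0$, a number $\eps\in(0,1)$, and a sequence
$\la_m\da0$. Let $b_-<1<b_+$ be the essential infimum and supremum of
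$L_T$. Put $L^\eps=(1-\eps)L+\eps$.

\begin{Lemma}
\label{PM2}
There are $\la_m$-consistent measures on $\Omega$ whose $\PP$-densities
$Z_m$ have the following properties:
\begin{itemize}
\item[\rm(i)] $b_-Z^0\le Z_m\le b_+Z^0$, and in case {\rm(b)} $Z_m=Z^0$
outside $\Omega_*$;
\item[\rm(ii)] $Z_m\to Z^0L^\eps_T$ in law under $\PP$;
\item[\rm(iii)] $\liminf_m\la_m^{-1/2}(\EE Z_mF-V_0)\ge(1-\eps)J(L)$.
\end{itemize}
\end{Lemma}

\Proof
\textit{Step 1: the shadow price.}
We have $L^\eps=\mathcal E(\int\theta\,dB)$, where
$\theta=(1-\eps)\ell/L^\eps$ is square integrable. Choose elementary
$\theta^n\ge0$ that converge to $\theta$ in $L^2(dt\times\QQ_0)$. In
case~(b), we take them equal to zero on $[0,t_*]$ and outside $\Omega_*$.

Take the values of $(\si^n,\ga^n,\theta^n)$ as labels. By Lemma~\ref{CT1}
and scaling, for each label there is a dual cycle for $\si^n$ with
$e=\theta^n$ and
\begin{equation}
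\label{bb}
\lb\ga^n,\bar\be\rb\ge(2\sqrt{\ka^n}-1/n)\sqrt{\theta^n},\qquad
|\bar\be|\le K\sqrt{\theta^n}.
\end{equation}
The second bound follows from the same lemma applied to all $\ga$, so $K$
does not depend on $n$. If $\theta^n>0$, put $x=\eta/\theta^n$. If
$\theta^n=0$, the cycle is zero, and we take any bounded $x$ allowed in a
scheme. This defines a scheme with
$\eta^\la=\theta^{n,\la}x^\la$. The continuous process $p^\la$ takes
values in $\Pi$, and
$$
dp^\la=-\la^{-1}\si^n\eta^\la dt+\la^{-1/2}\be^\la dW.
$$

By It\^o's formula,
$d(S(1+\la p^\la))=S\,\wt\si\,(dW-\vartheta\,dt)$, where
$$
\wt\si^i=(1+\la p^{\la,i})\si^i+\sqrt\la\,\be^{\la,i},\qquad
(\wt\si\vartheta)^i=(\si^n\eta^\la)^i-\sqrt\la\,\lb\si^i,\be^{\la,i}\rb.
$$
For a fixed $n$ and small $\la$, the matrix $\wt\si$ is invertible, and
$\vartheta=\si^{-1}\si^n\eta^\la+O(\sqrt\la)$ uniformly. Let
$\hat L=\mathcal E(\int\vartheta\,dW)$. Let $\tau$ be the first time when
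$\hat L$ leaves $(b_-,b_+)$, or $T$ if there is no such time. Set
$$
\QQ=\hat L_\tau\QQ_0,\qquad G_t=S_t\,p^\la_{t\wedge\tau},\qquad
\wt S=S+\la G.
$$
The process $\wt S$ stays in the spread. By Girsanov's theorem, it is a
local $\QQ$-martingale, both before and after $\tau$. It is a martingale
because $\sup_t|S_t|$ is $\QQ$-integrable. So $\QQ$ is $\la$-consistent,
and its $\PP$-density satisfies~(i).

\textit{Step 2: the price of $F$.}
The integral $\int_0^T\Delta\,d\wt S$ has $\QQ$-mean zero, since its
quadratic variation has all moments. Integrating by parts, we get
$$
\EE_\QQ F-V_0=-\la\,\EE_\QQ\int_0^T\Delta\,dG
=\la\,\EE_\QQ\Bigl(\sum_i[\Delta^i,G^i]_T+\int_0^TG\,d\Delta
-\lb\Delta_T,G_T\rb\Bigr).
$$
The sum of the brackets equals
$$
\la^{-1/2}\int_0^\tau\lb\ga,\be^\la\rb\,dt
+\sum_i\int_0^Tp^{\la,i}_{t\wedge\tau}\lb\ga^i,\si^i\rb\,dt.
$$
As $p^\la$ is bounded and $\hat L_\tau\le b_+$, all the terms except the
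first integral are bounded in $L^1(\QQ)$. By Lemma~\ref{AV1}~(i), we can
replace $\be^\la$ by $\bar\be^\la$ in that integral. Now~\eqref{bb} gives,
for a fixed $n$ and $\la\da0$,
\begin{equation}
\label{val}
\la^{-1/2}(\EE_\QQ F-V_0)
\ge\EE_0\,\hat L_\tau\int_0^\tau g^n\sqrt{\theta^{n,\la}}\,dt+o(1),
\end{equation}
where $g^n=2\sqrt{\ka^n}-1/n-K|\ga-\ga^n|$. By~\eqref{kn},
$g^n\to2\sqrt\ka$ in $L^2(dt\times\QQ_0)$.

\textit{Step 3: the limit.}
We let first $\la\da0$ and then $n\to\infty$. By Lemma~\ref{AV1},
$$
\limsup_{\la\da0}\EE_0\int_0^T|\vartheta-\eta^\la|^2dt
\le\EE_0\int_0^T|\si^{-1}\si^n-I|^2(\theta^n)^2dt
\longrightarrow0.
$$
Moreover, $\int\eta^\la dW=\int\theta^{n,\la}dB^\la$, and by
Lemma~\ref{AV1}~(i) we can replace $\int|\eta^\la|^2dt$ by
$\int(\theta^{n,\la})^2dt$. Thus, the difference between $\log\hat L$ and
$$
\int\theta^{n,\la}dB^\la-\frac12\int(\theta^{n,\la})^2dt
$$
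tends to zero in probability, uniformly in time. By Lemma~\ref{AV1}~(ii),
$$
\Bigl(Z^0,\hat L,\int_0^Tg^n\sqrt{\theta^{n,\la}}\,dt\Bigr)
\longrightarrow
\Bigl(Z^0,L^\eps,2\int_0^T\sqrt{\ka\theta}\,dt\Bigr)
$$
in law. The process $L^\eps$ stays in a compact subinterval of
$(b_-,b_+)$, so $\QQ_0(\tau<T)\to0$. By H\"older's inequality,
$\int_0^T|g^n|\sqrt{\theta^{n,\la}}\,dt$ stays bounded in
$L^{4/3}(\QQ_0)$ in this iterated limit. Hence, the expectation on the
right of~\eqref{val} converges to
$$
2\,\EE_0\,L^\eps_T\int_0^T\sqrt{\ka\theta}\,dt=J(L^\eps)\ge(1-\eps)J(L).
$$
It remains to take $\la=\la_m$ and let $n=n(m)$ grow slowly enough.\End

The densities $Z_m$ need not belong to $\DDD$. The next lemma corrects
this, and it is here that the strict inequalities in (b) and (c) are used.

\begin{Lemma}
\label{PM3}
For all large $m$, the density $\wt Z_m=(1-\eps)Z_m+\eps Z^0$ belongs to
$\DDD$.
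\end{Lemma}

\Proof
Put $Z=Z^0L_T\in\DDD$ and $\Psi_0=\Psi_{Z^0}$. Since
$Z^0=\EE(Z\mid\F)$, we have $\Psi_0\le\Psi_Z$. By
Lemma~\ref{PM2}~(ii) and Scheff\'e's lemma, $\Psi_{Z_m}$ converges
uniformly to $\Psi_{Z^0L^\eps_T}\le\Psi_Z$. The difficulty is at the
endpoints of $[0,1]$.

\textit{Cases {\rm(a)} and {\rm(b)}.}
Put $\omega=\Psi_0\wedge(1-\Psi_0)$. There are $Z'\in\DDD$ and $\de>0$
such that $\Psi_{Z'}\ge\Psi_0+\de\omega$. In case (a), take $Z'=Z$, which
is not constant, and use concavity. In case (b), take a lognormal $Z'$
with a parameter $a\in(a_0,a^*)$, and use the concavity of
$\Phi_{a-a_0}$ in $\Phi_a=\Phi_{a-a_0}\circ\Phi_{a_0}$. We will show that
\begin{equation}
\label{tail}
\sup_m\bigl(\Psi_{Z_m}(u)-\Psi_Z(u)\bigr)^+=o(\omega(u))
\quad\text{as }u\to0\text{ and as }u\to1.
\end{equation}
Together with the uniform convergence, this gives
$(1-\eps)(\Psi_{Z_m}-\Psi_Z)\le\eps\de\omega$ on $[0,1]$ for large $m$.
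Then
$$
\Psi_{\wt Z_m}\le(1-\eps)\Psi_{Z_m}+\eps\Psi_0
\le(1-\eps)\Psi_Z+\eps\Psi_{Z'},
$$
and $\wt Z_m\in\DDD$ by~\eqref{cx}.

In case (a), $\Psi_0(u)=u$. We have $\Psi_{Z_m}(u)\le b_+u$ and
$1-\Psi_{Z_m}(u)\ge b_-(1-u)$. The slopes of $\Psi_Z$ at $0$ and $1$ are
$b_+$ and $b_-$. This proves~\eqref{tail}.

In case (b), let $Z''$ be the factor of $Z^0$ that comes from $(t_*,T]$.
It is lognormal with the parameter $|\mu|\sqrt{T-t_*}<a_0$. On $\Omega_*$,
we have $K^{-1}Z''\le Z_m\le KZ''$, and elsewhere $Z_m=Z^0$. For
$u=\PP(Z^0>z)$, the definition of $\Psi$ gives
$$
\Psi_{Z_m}(u)-\Psi_0(u)\le\EE(Z_m-z)^+-\EE(Z^0-z)^+
=\EE(z-Z_m)^+-\EE(z-Z^0)^+.
$$
This is bounded both by $\EE(KZ''-z)^+$ and by $z\PP(Z''<Kz)$. On the
other hand,
$$
\Psi_0(u)\ge z\PP(Z^0>z),\qquad
1-\Psi_0(u)\ge\tfrac z2\,\PP(z/2<Z^0\le z).
$$
The variance of $\log Z''$ is smaller than that of $\log Z^0$. So the
first bound is $o(\Psi_0(u))$ as $z\to\infty$, and the second one is
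$o(1-\Psi_0(u))$ as $z\to0$. As $\Psi_0\le\Psi_Z$, we get~\eqref{tail}.

\textit{Case {\rm(c)}.}
Take $a\in(a_0,a^*)$, so that $\Psi_0\le\Phi_{a_0}\le\Phi_a\le\Psi$. We
have $\Phi_{a_0}=o(\Phi_a)$ at $0$ and $1-\Phi_a=o(1-\Phi_{a_0})$ at $1$.
Since $b_-Z^0\le\wt Z_m\le b_+Z^0$, we get, for all $m$,
$$
\Psi_{\wt Z_m}\le b_+\Phi_{a_0}\le\Psi\ \text{ near }0,\qquad
1-\Psi_{\wt Z_m}\ge b_-(1-\Phi_{a_0})\ge1-\Psi\ \text{ near }1.
$$
On the remaining compact interval,
$\Psi_{\wt Z_m}\le(1-\eps)\Psi+\eps\Phi_{a_0}+o(1)\le\Psi$ for
large~$m$.\End

\texttt{Proof of Theorem~\ref{MAIN}.}
Proposition~\ref{HE2} shows that the upper limit is at most $C(F)$. As
$Z^0\in\DDD$, we have $\uV_\la(F)\ge V_0$, which settles the case
$C(F)=0$. Otherwise, take a tame $L$ with $J(L)>0$. The measure with the
density $\wt Z_m$ is $\la_m$-consistent and belongs to $\DDD$ for large
$m$. By~\eqref{weak} and Lemma~\ref{PM2}~(iii),
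$$
\liminf_m\la_m^{-1/2}(\uV_{\la_m}(F)-V_0)\ge(1-\eps)^2J(L).
$$
The sequence $(\la_m)$ and the number $\eps$ are arbitrary, and
Lemma~\ref{PM1} completes the proof.\End

\Remark
The proof also answers the hedging question. Let $(H,s)$ be nearly optimal
in~\eqref{CF} and let $n$ be large. Then the strategy~\eqref{hedge},
together with the correction from Lemma~\ref{HE1}, is optimal up to an
arbitrarily small multiple of $\sqrt\la$. For one asset, the proof of
Lemma~\ref{CT2} shows that the cycles can be taken to approximate a
no-trade band of half-width $\sqrt{3\la}\,s_t/|\si_t|$ in money terms.

\section{Applications}
\label{A}

\subsection{The Size of the Constant}

\begin{Proposition}
\label{SC1}
{\bf(i)} Let $\DDD\ne\{1\}$. Then $C(F)>0$ unless $\ga=0$ almost
everywhere.

{\bf(ii)} With
$\mathcal H=\sup_{Z\in\DDD}\EE Z\log Z-\EE Z^0\log Z^0$, we have
$$
C(F)\le2(2\mathcal H)^{1/4}
\Bigl(\EE_0\int_0^T\ka_t^{2/3}dt\Bigr)^{3/4}.
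$$
\end{Proposition}

\Proof
(i) By Lemma~\ref{CT2}, it is enough to find $L\in\LLL$ with $L\ell>0$. In
case (a), take $L_T=1+\de\,\mathrm{sgn}\,B_T$. In cases (b) and (c), take
$L=\mathcal E(\de B)$. Then $\Psi_{Z^0L_T}\le\Phi_a$ with
$a^2=a_0^2+\de^2T$, by the time change argument of Subsection~\ref{BD}. In
all cases, \eqref{cx} applies for small $\de>0$.

(ii) Let $L$ be tame, $\theta=\ell/L$, and $\QQ=L_T\QQ_0$. The measure
$\QQ$ coincides with $\QQ_0$ on $\F$. Hence,
$\frac12\EE_\QQ\int_0^T\theta^2dt=\EE_\QQ\log L_T\le\mathcal H$. Apply
H\"older's inequality to $J(L)=2\EE_\QQ\int_0^T\sqrt{\ka\theta}\,dt$ and
use Lemma~\ref{PM1}.\End

\begin{Example}\rm
Let $\rho$ be the Wang transform, i.e. the Weighted V@R with
$\Psi=\Phi_a$. Let $\mu$ be constant with $|\mu|^2T<a^2$, and let $\ka$ be
deterministic. Then $2\mathcal H=a^2-|\mu|^2T$. Take a deterministic
$\theta$ proportional to $\ka^{1/3}$ with
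$\int_0^T\theta^2dt=2\mathcal H$. The density
$Z^0\mathcal E(\int\theta\,dB)_T$ is lognormal with the parameter $a$, and
it attains the bound in~(ii). Thus,
$$
C(F)=2(a^2-|\mu|^2T)^{1/4}\Bigl(\int_0^T\ka_t^{2/3}dt\Bigr)^{3/4}.
$$
For the log contract $F=-\log S_T$ in the Black--Scholes model with
$d=c^1=1$, we have $\ga=\si$, and
$$
\uV_\la(F)=V_0+\bigl(\tfrac43(a^2-\mu^2T)\bigr)^{1/4}
\si^{3/2}T^{3/4}\sqrt\la+o(\sqrt\la).
$$
\End
\end{Example}

\subsection{Tail V@R}

Let $\mu=0$ and $\DDD=\{Z:Z\le1/\al\}$, where $\al\in(0,1)$. With
$z=\al L$, Theorem~\ref{MAIN} reads
\begin{equation}
\label{tv}
C(F)=\frac2\al\max\EE\int_0^T\sqrt{\ka_tz_t\zeta_t}\,dt.
\end{equation}
The maximum is over the $[0,1]$-valued martingales
$z=\al+\int\zeta\,dB$ with $\zeta\ge0$.

The Whalley--Wilmott band corresponds to $s$ proportional to $\ka^{1/3}$.
The next statement excludes this and every other choice that ignores the
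accumulated error. It applies, for instance, to a call in the
Black--Scholes model.

\begin{Proposition}
\label{TV1}
Let $\ka>0$ almost everywhere, and let $L$ maximize $J$. For every
minimizing sequence $(H_n,s_n)$ in~\eqref{CF}, we have
$\ka/s_n^2\to\ell/L$ in measure on $\{L>0\}$. The infimum in~\eqref{CF}
becomes strictly larger if $s$ is not allowed to depend on~$B$.
\end{Proposition}

\Proof
By~\eqref{pair},
$$
\rho(Y(H_n,s_n))\ge C(F)
+\EE\int_0^T\bigl(\sqrt{\ell s_n}-\sqrt{\ka L/s_n}\bigr)^2dt,
$$
which gives the first statement. Suppose that some minimizing sequence has
$s_n$ not depending on $B$. Passing to a subsequence, we get
$\ell=\theta L$, where $\theta$ does not depend on $B$. Then
$$
\al^{-2}\ge\EE(L_T^2\mid\F)
=1+\int_0^T\theta_t^2\,\EE(L_t^2\mid\F)\,dt\ge\int_0^T\theta_t^2\,dt.
$$
So $L_T$ is lognormal given $\F$. As it is bounded, $\theta=0$ and
$C(F)=0$. This contradicts Proposition~\ref{SC1}~(i).\End

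Taliaferro~\cite{T79} proved that, for $\nu>0$ and a positive continuous
$\chi$ on $(0,1)$ with $\int_0^1z(1-z)\chi(z)\,dz<\infty$, the equation
$f''=-\chi f^{-\nu}$ has a unique positive solution in
$C[0,1]\cap C^2(0,1)$ vanishing at $0$ and $1$. Let $f$ be this solution
for
$$
f''(z)=-\frac{z^2}{2f(z)^3},\qquad f(0)=f(1)=0.
$$

\begin{Proposition}
\label{TV2}
Let $\ka$ be deterministic, continuous, and positive. Put
$\Lambda_t=\int_t^T\ka_u^{2/3}du$. Then
$$
C(F)=\frac{2f(\al)}\al\,\Lambda_0^{3/4}.
$$
A maximizer in~\eqref{tv} and the limit of the optimal $s$ are given,
until $z$ reaches $0$ or $1$, by
$$
dz_t=\frac{\ka_t^{1/3}}{\Lambda_t^{1/2}}\,\frac{f(z_t)^2}{z_t}\,dB_t,
\qquad s_t=\ka_t^{1/3}\Lambda_t^{1/4}\,\frac{z_t}{f(z_t)}.
$$
\end{Proposition}

\Proof
Put $U(t,z)=\Lambda_t^{3/4}f(z)$. For $b>0$, we have
$$
\max_{\zeta\ge0}\bigl(\sqrt{\ka z\zeta}-\tfrac12b\zeta^2\bigr)
=\tfrac34(\ka z)^{2/3}(2b)^{-1/3},
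$$
and the maximum is attained at $\zeta=(\ka z)^{1/3}(2b)^{-2/3}$. Take
$b=-U_{zz}$, so that $2b=\Lambda_t^{3/4}z^2/f^3$. We get
$$
U_t+\tfrac12\zeta^2U_{zz}+\sqrt{\ka_tz\zeta}\le0,\qquad
t<T,\quad z\in(0,1),
$$
with equality for the coefficient $\zeta$ in the statement. This
coefficient is locally Lipschitz in $z$, so the equation for $z$ has a
solution, which we stop at the boundary.

For any $z$ admissible in~\eqref{tv}, let $\tau_n$ be the minimum of
$T-1/n$ and the exit time from $(1/n,1-1/n)$. By It\^o's formula,
$$
U(0,\al)\ge\EE U(\tau_n,z_{\tau_n})
+\EE\int_0^{\tau_n}\sqrt{\ka z\zeta}\,dt,
$$
with equality for the above solution. The first term on the right tends to
zero, and $\zeta=0$ after $z$ reaches the boundary. This gives the value
and the maximizer. The formula for $s=\sqrt{\ka z/\zeta}$ follows from
Proposition~\ref{TV1}.\End

\Remarks
\texttt{(i)} Since $\int_0^T\ka_t^{2/3}\Lambda_t^{-1}dt=\infty$, we have
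$z_T\in\{0,1\}$. Thus, $z_t$ is the conditional probability of the
worst-case event, and it moves together with the hedging loss
$\int s\,dB$. By the concavity of $f$, the ratio $z/f(z)$ increases to
infinity. So the optimal band widens after losses: a hedger who is sure to
end up in the tail is no longer averse to risk. A related optimization
over martingales ending in $\{0,1\}$, without the weight $\sqrt z$, is
solved in~\cite{BZ24}.

\texttt{(ii)} Weak compactness of $\DDD$, which suffices for convergence
in~\cite{C06}, does not imply the rate $\sqrt\la$. Indeed,
$f(\al)/\al\to\infty$ as $\al\da0$, since $f(z)\le Kz$ would force
$f'(0+)=\infty$. For the log contract, choose levels $\al_k$ whose
constants exceed $4^k$, and mix the corresponding Tail V@Rs with the
weights $2^{-k}$. The price correction of the mixture is at least $2^{-k}$
times that of its $k$-th term. Hence,
$\la^{-1/2}(\uV_\la(F)-V_0)\to\infty$.

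\subsection{Incomplete Markets}

We finally let the dimension of $W^\PP$ exceed $d$. The processes $\si$
and $\mu$ are only assumed to be bounded and predictable, and conditions
(a)--(c) are dropped. We assume that $\DDD$ contains a martingale measure
and that $F$ has all moments. By~\cite[Lem.~3.14, Prop.~3.19]{C06}, the
frictionless price $\uV_0(F)$ is the maximum of $\EE_\QQ F$ over the
martingale measures in $\DDD$. The next result shows that the term of
order $\sqrt\la$ comes from the kink of~$\rho$.

\begin{Proposition}
\label{IM1}
Suppose that a regular $\Delta$ is an optimal frictionless hedge, i.e.
$X=\int_0^T\Delta\,dS-F$ satisfies $\rho(X)=\uV_0(F)$. Then
$$
0\le\uV_\la(F)-\uV_0(F)\le K\sqrt\la.
$$
If $\rho$ is a Weighted V@R and $X$ has a continuous distribution, then
this difference is $o(\sqrt\la)$.
\end{Proposition}

\Proof
Lemma~\ref{HE1} does not use completeness. With $h=\la$, it gives the
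upper bound, and~\eqref{weak} gives the lower one.

For the second statement, let $Z^*\in\DDD$ be a martingale density with
$\EE Z^*F=\uV_0(F)$. Then $\EE(-Z^*X)=\rho(X)$. For a continuous $X$, the
density with this property is unique~\cite[Ex.~2.10]{C06}. It equals
$\Psi'(U)$, where $U$ is the uniform variable comonotone with $X$.

Apply Lemma~\ref{HE1} with $h=m\la$, where $m$ is fixed. Let $U_\la$ be a
uniform variable comonotone with $X+N$, and put $Z_\la=\Psi'(U_\la)$. As
$N\to0$ and $X$ is continuous, $U_\la\to U$ in probability. The variables
$Z_\la$ have the law of $Z^*$, so $Z_\la\to Z^*$ in $L^{q'}(\PP)$. Since
$\EE Z^*N=0$, we get
$$
\rho(X+N)=\EE(-Z_\la(X+N))\le\rho(X)-\EE(Z_\la-Z^*)N
=\rho(X)+o(\sqrt\la).
$$
The costs add at most $K\sqrt{\la/m}+O(\la)$, and $m$ is arbitrary.\End

\end{document}
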